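\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tri}{\mathcal{D}_{\triangle}}
\newcommand{\Bow}{\mathcal{D}_{\bowtie}}
\newcommand{\es}{\varnothing}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\dif}[2]{[\![#1\neq#2]\!]}

\begin{document}

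\title[Congruence lattices cannot be axiomatized]
{Congruence lattices of lattices cannot be axiomatized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class of semilattices of compact congruences of
lattices is not closed under elementary equivalence in any infinitary
language $\LL_{\infty\lambda}$, and that its complement is not a
projective class. The same holds for every class of lattices containing
the complemented members of the variety generated by~$M_3$. So the
answer proposed in Dilworth's Congruence Lattice Problem, refuted by
F.~Wehrung, cannot be repaired by any set of further axioms, however long.

The main tool is a converse, valid in ZFC, to P.~Pudl\'ak's approach to
that problem: a variety that represents all distributive algebraic
lattices lifts every diagram of them indexed by a join-semilattice with
zero. We also obtain a dichotomy for every nontrivial variety. Either the
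expansions of its members represent all distributive algebraic lattices
with compact unit, or the class that they represent has no
axiomatization in the above sense.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Which lattices are congruence lattices of lattices? An algebraic lattice
is the ideal lattice of its semilattice of compact elements, so the
question asks for a description of the semilattices $\Conc L$ of compact
congruences of lattices~$L$. Dilworth's Congruence Lattice Problem (CLP)
proposed an answer consisting of one first-order axiom, distributivity.
This answer is correct up to cardinality~$\aleph_1$, by
A.\,P. Huhn~\cite{Huhn}. For the general case, P.~Pudl\'ak~\cite{Pudl}
suggested lifting diagrams of finite semilattices and passing to the
colimit. J.~T\r{u}ma and F.~Wehrung~\cite{Bowtie} found a finite
diagram~$\Bow$ of Boolean semilattices with no lifting in any variety that
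satisfies a nontrivial congruence identity. Wehrung~\cite{CLP} then
constructed a distributive semilattice that is not of the form $\Conc L$.
P.~R\r{u}\v{z}i\v{c}ka~\cite{Ruzi} reduced its size to~$\aleph_2$, and
M.~Plo\v{s}\v{c}ica~\cite{Plos} gave further examples.

Two questions survive these results. Can CLP be repaired by further axioms,
possibly infinitary ones? And how much stronger is lifting diagrams than
representing single semilattices?

The closest work on the first question is due to
Wehrung~\cite{Anti,Proj}. He proved that several related classes, such as
the semilattices of finitely generated ideals of rings, have no infinitary
axiomatization. His method depends on the answer that P.~Gillibert and
Wehrung~\cite{Larder} gave to the second question. Their Condensate
Lifting Lemma turns an unliftable diagram into an unrepresentable object.
It does so in ZFC for finite diagrams indexed by semilattices, while
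arbitrary infinite index semilattices are handled by means of large
cardinals. The lemma does not apply to the index poset of~$\Bow$, see
\cite[Section~8]{Issues}, and we know of no diagram of finite distributive
semilattices, indexed by a finite semilattice, that lattices cannot lift.
To our knowledge, the first question has remained open for lattices.

We answer it in the negative (Theorem~\ref{T:Main}). For every regular
cardinal~$\lambda$, we construct a distributive semilattice that is not
the compact congruence semilattice of any lattice, together with an
$\LL_{\infty\lambda}$-elementary subsemilattice that is. The representing
lattice can even be taken complemented and in the variety generated
by~$M_3$. We also show that no universal second-order sentence over an
infinitary language defines the class of all $\Conc L$. As this class is,
by its definition, existential second-order, the quantification
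over~$L$ cannot be eliminated.

The proof rests on a passage from objects to diagrams that holds in ZFC
for index semilattices of any size (Theorem~\ref{T:Transfer}). It gives an
answer to the second question: for every variety, Pudl\'ak's lifting
problem, restricted to diagrams indexed by semilattices, is
\emph{equivalent} to the representation problem
(Corollary~\ref{C:Pudlak}). It also shows that what happens for lattices
is general. For the expansions of any nontrivial variety, a single
distributive counterexample with unit already rules out every
axiomatization (Corollary~\ref{C:Dich}).

The semilattices that we use are variants of the condensates of
\cite{Gill,Larder,Anti}. The unliftability of our diagram~$\Tri$ is proved
by the erosion argument of~\cite{CLP}. The new points are the use of
M.~Morley's method of indiscernibles~\cite{Morl} in place of large free
sets, and the observation that one and the same condensate construction is
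representable along all well-ordered chains, in the case of~$\Tri$ inside
the variety generated by~$M_3$.

\section{Basic concepts}\label{S:Basic}

A \emph{semilattice} is a $\langle\vee,0\rangle$-semilattice, and
homomorphisms of semilattices preserve $\vee$ and~$0$. A semilattice is
\emph{distributive} if $c\leq a\vee b$ implies that $c=a'\vee b'$ for some
$a'\leq a$ and $b'\leq b$. We write $\Pow(T)$ for the powerset of~$T$ and
$[T]^{<\omega}$ for the lattice of finite subsets of~$T$. A diagram
$\DD=\langle D_p,\sigma_p^q\mid p\leq q\text{ in }P\rangle$ of
semilattices is \emph{unital} if every $D_p$ has a largest element~$1$ and
every $\sigma_p^q$ preserves it. We drop the indices of~$\sigma$ when they
are clear.

Let $\VV$ be a variety of finitary similarity type~$\Sigma$. In order to
treat its expansions, we let $\VV^+$ be the following category. An object
is an algebra $A\in\VV$ together with a set~$E$ and an arbitrary map
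$E\times A\to A$, written $\langle e,a\rangle\mapsto e\cdot a$. A morphism
consists of a homomorphism $h\colon A\to A'$ and a map $g\colon E\to E'$
with $h(e\cdot a)=g(e)\cdot h(a)$. It is an \emph{embedding} if $h$ is
one-to-one. A \emph{congruence} is a congruence of~$A$ compatible with all
maps $a\mapsto e\cdot a$. Products and directed colimits are computed on
$A$ and $E$ separately, and quotients leave $E$ unchanged.

Throughout, $\CC$ is either $\VV$ or $\VV^+$, and we call its objects
algebras. We denote by $\Theta(a,b)$ the congruence generated by
$\langle a,b\rangle$. By Mal'cev's description of generated congruences,
each instance of
$\langle c,d\rangle\in\bigvee_{i<n}\Theta(a_i,b_i)$ is witnessed by an
existential formula. In particular, the functor $\Conc$ preserves directed
colimits. A semilattice is \emph{representable in~$\CC$} if it is
isomorphic to $\Conc A$ for some $A$ in~$\CC$. Since congruences are
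determined by unary polynomials, the semilattices representable in $\VV^+$
are those of the expansions of members of~$\VV$ by arbitrary finitary
operations. A \emph{lifting} of~$\DD$ in~$\CC$ is a $P$-indexed diagram
in~$\CC$ whose image under $\Conc$ is naturally isomorphic to~$\DD$.

A surjective homomorphism $\pi\colon S\to S'$ of semilattices is a
\emph{projection} if $\pi(s)\leq\pi(s')$ implies that $s\leq s'\vee k$ for
some $k$ with $\pi(k)=0$.

\begin{lemma}[folklore]\label{L:Proj}
Let $\pi\colon\Conc A\to S'$ be a projection. Then
$\theta=\set{\langle a,b\rangle\mid\pi\Theta(a,b)=0}$ is a congruence
of~$A$, and there is an isomorphism $\Conc(A/\theta)\to S'$ sending each
$\Theta(a/\theta,b/\theta)$ to $\pi\Theta(a,b)$.
\end{lemma}

\begin{proof}
The relation $\theta$ is the directed union of the compact congruences
that $\pi$ sends to~$0$. The compact congruences of $A/\theta$ are the
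$(\alpha\vee\theta)/\theta$ with $\alpha$ compact. For compact $\alpha$
and~$\beta$, the inequality $\alpha\leq\beta\vee\theta$ holds if and only
if $\pi(\alpha)\leq\pi(\beta)$.
\end{proof}

The language $\LL_{\kappa\lambda}$ allows conjunctions of fewer than
$\kappa$ formulas and quantification over fewer than $\lambda$ variables;
the subscript $\infty$ means that there is no bound,
see~\cite{Dick}. A class of semilattices is \emph{projective} if there is
an $\LL_{\infty\infty}$-sentence, in a vocabulary containing $\vee$, $0$,
a unary predicate~$U$, and any further symbols of any arities, such that
the class consists of the $U$-parts of the models of that sentence.

\begin{definition}\label{D:Intr}
An isomorphism-closed class $\KK$ of semilattices is \emph{intractable} if
the following statements hold.
\begin{enumerate}
\item For every infinite regular cardinal $\lambda$, there are
distributive semilattices with unit $S_0\in\KK$ and $S_1\notin\KK$ such
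that $S_0$ is an $\LL_{\infty\lambda}$-elementary subsemilattice of~$S_1$.
\item Every projective class that contains all distributive semilattices
with unit outside~$\KK$ also contains a member of~$\KK$.
\end{enumerate}
\end{definition}

By~(1), no class of $\LL_{\infty\lambda}$-sentences defines~$\KK$, for any
fixed~$\lambda$. Hence no set of $\LL_{\infty\infty}$-sentences does.
By~(2), the complement of~$\KK$ is not projective. All of this remains true
relative to the class of distributive semilattices with unit.

We need the following standard consequence of the Erd\H{o}s--Rado theorem.
The method is Morley's~\cite{Morl}. For the statement with $I=\omega$, see
\cite[Proposition~1.6]{Casa}; the general case follows by compactness.

\begin{lemma}\label{L:Morley}
Let $\mu$ be an infinite cardinal, let $M$ be a structure in a first-order
vocabulary of size at most~$\mu$, and let $\Omega\subseteq M$ have at least
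$\beth_{(2^\mu)^+}$ elements. For every chain~$I$, some elementary
extension of~$M$ contains an indiscernible sequence
$\langle b_i\mid i\in I\rangle$ such that every finite increasing tuple of
the $b_i$ has the same type as some tuple of distinct elements
of~$\Omega$.
\end{lemma}

\section{Products of simple algebras}\label{S:Prod}

For elements $a$, $b$ of a product $\prod_{t\in T}L_t$, put
$\dif{a}{b}=\set{t\in T\mid a_t\neq b_t}$. A nonempty family
$\langle L_t\mid t\in T\rangle$ of nontrivial algebras is \emph{uniformly
simple} if, in its product, $\dif{c}{d}\subseteq\dif{a}{b}$ implies that
$\langle c,d\rangle\in\Theta(a,b)$.

\begin{lemma}\label{L:Unif}\hfill
\begin{enumerate}
\item Every nonempty family of copies of the lattices $\two$ and $M_3$ is
uniformly simple.
\item Let $\CC$ be $\VV^+$ or the variety of groups. For every nonempty
family of nontrivial algebras $K_t$ in~$\CC$, there are embeddings
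$K_t\to L_t$ into a uniformly simple family in~$\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $a\leq b$ and $c\leq d$. Consider the polynomial
\[
g(z)=\bigl(((z\wedge p)\vee u)\wedge v\bigr)\vee
\bigl(((z\wedge p)\vee v)\wedge u\bigr).
\]
Suppose that $a_t<b_t$. If $L_t=M_3$, let $p_t$ be an atom below $b_t$ and
not below~$a_t$, and let $u_t$, $v_t$ be the other two atoms. If
$L_t=\two$, let $p_t=v_t=1$ and $u_t=0$. In both cases $g(a)_t=0$ and
$g(b)_t=1$. In the remaining coordinates $c_t=d_t$, and we choose the
parameters arbitrarily. Then $(g(z)\vee c)\wedge d$ sends $a$ to~$c$ and
$b$ to~$d$.

(2) In $\VV^+$, obtain $L_t$ by adding all maps $K_t\to K_t$ to the set of
operators of~$K_t$. If $\dif{c}{d}\subseteq\dif{a}{b}$, then some operator
of the product sends $a$ to~$c$ and $b$ to~$d$.

For groups, let $w(a,u)=(u^{-1}au)(u^{-2}au^2)$. If $a\neq1$ and $b$
belong to a group~$K$, then $w=w(a,u)$ and $bw$ have infinite order in the
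free product $K*\langle u\rangle$, with $u$ of infinite order. Hence they
are conjugate in an HNN extension. By iteration, $K_t$ embeds into a group
$L_t$ in which the equation $b=v^{-1}w(a,u)\,v\,w(a,u)^{-1}$ is solvable in
$u$,~$v$ whenever $a\neq1$. It is also solvable if $a=b=1$. So in the
product, $\dif{b}{1}\subseteq\dif{a}{1}$ implies that $b$ lies in the
normal closure of~$a$.
\end{proof}

The next lemma is an elementary relative of the one-dimensional lifting
theorem of~\cite{Forcing}. For a homomorphism
$\varphi\colon\Conc K\to\Pow(T)$ and $t\in T$, the relation
\begin{equation}\label{Eq:thetat}
\theta_t=\set{\langle a,b\rangle\mid t\notin\varphi\Theta(a,b)}
\end{equation}
is a directed union of compact congruences, hence a congruence of~$K$.

\begin{lemma}\label{L:Step}
In this situation, let $K/\theta_t\to L_t$ be embeddings into a uniformly
simple family, and let $h$ be the induced morphism from $K$ to
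$L=\prod_{t\in T}L_t$. Then there is an isomorphism
$\psi\colon\Conc L\to\Pow(T)$ such that $\psi\Theta(a,b)=\dif{a}{b}$ for
all $a,b\in L$. It satisfies $\psi\circ\Conc h=\varphi$.
\end{lemma}

\begin{proof}
For $U\subseteq T$, let $\rho_U$ be the congruence
$\set{\langle a,b\rangle\mid\dif{a}{b}\subseteq U}$ of~$L$. Since the $L_t$
are nontrivial and uniformly simple, the $\rho_U$ are pairwise distinct and
are exactly the principal congruences of~$L$. Also
$\rho_{U\cup U'}=\rho_U\circ\rho_{U'}$. This gives~$\psi$. Finally,
$\dif{h(a)}{h(b)}=\varphi\Theta(a,b)$ for all $a,b\in K$.
\end{proof}

Let $S$ be a semilattice with unit that is the union of a well-ordered
chain $\langle S_i\mid i<\tau\rangle$ of subsemilattices containing~$1$,
with $S_i\cong\Pow(T_i)$ and $T_i\neq\es$. We call the chain \emph{narrow}
if each $T_i$ can be divided into \emph{ordinary} and \emph{twisted} points
so that the following holds. For $j<i$, the inclusion $S_j\to S_i$ has the
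form $U\mapsto\set{t\in T_i\mid t[j]\cap U\neq\es}$, where
\begin{itemize}
\item if $t$ is ordinary, then $t[j]$ consists of one ordinary point
of~$T_j$;
\item if $t$ is twisted, then $t[j]$ consists of one point of~$T_j$ or of
two ordinary points of~$T_j$.
\end{itemize}

\begin{proposition}\label{P:Chain}
Such a semilattice $S$ is representable by a group, and in $\VV^+$ for
every nontrivial variety~$\VV$. If the chain is narrow, then $S$ is
representable by a complemented lattice in the variety generated by~$M_3$.
\end{proposition}

\begin{proof}
We construct by induction a direct system $\langle L_i\mid i<\tau\rangle$
with natural isomorphisms $\psi_i\colon\Conc L_i\to\Pow(T_i)$. Its colimit
then represents~$S$.

For $i>0$, let $K$ be the colimit of the $L_j$ with $j<i$. The $\psi_j$
induce a homomorphism $\varphi\colon\Conc K\to\Pow(T_i)$. For $i=0$, let
$K$ be any nontrivial algebra, and let $\varphi$ send every nonzero element
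to~$T_0$. In both cases $T_i$ is in the range of~$\varphi$, so every
$K/\theta_t$ is nontrivial. For groups and for~$\VV^+$,
Lemmas~\ref{L:Unif}(2) and~\ref{L:Step} provide $L_i$ and~$\psi_i$.

In the narrow case we work with bounded lattices and
$0,1$-homomorphisms, starting from $K=\two$. We put $L_t=\two$ for
ordinary~$t$ and $L_t=M_3$ for twisted~$t$, and we take
$L_i=\prod_{t\in T_i}L_t$ with $\psi_i$ as in Lemma~\ref{L:Step}. By
Lemma~\ref{L:Unif}(1), it suffices to embed $K/\theta_t$ into~$L_t$. This
is trivial for $i=0$. For $j<i$, two elements $a$, $b$ of $L_j$ have the
same image in $K/\theta_t$ if and only if $t[j]\cap\dif{a}{b}=\es$. So
$K/\theta_t$ is a directed union of copies of the lattices
$\prod_{s\in t[j]}L_s$, for $j<i$. If $t$ is ordinary, each of these
is~$\two$. If $t$ is twisted, each is $\two$, $\two^2$, or~$M_3$. Their
union is one of them, so it has a $0,1$-embedding into~$L_t$. All the $L_i$
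are complemented members of the variety generated by~$M_3$, and so is
their colimit.
\end{proof}

\section{Condensates and the diagram $\Tri$}\label{S:Diagr}

Let $\DD=\langle D_p,\sigma_p^q\rangle$ be a diagram of semilattices
indexed by a semilattice~$P$. For a set~$\Omega$, let $\Fn(\Omega)$ be the
set of all finite partial maps from $\Omega$ to~$P$. For
$f\in\Fn(\Omega)$, let $\partial f$ be the join of the values of~$f$, with
$\partial\es=0$. Put
\[
\Pi(\Omega)=\prod_{f\in\Fn(\Omega)}D_{\partial f}.
\]
A subset $X$ of $\Omega$ \emph{supports} an element $s\in\Pi(\Omega)$ if
\begin{equation}\label{Eq:Supp}
s_f=\sigma_{\partial(f\res X)}^{\partial f}(s_{f\res X}),
\quad\text{for all }f\in\Fn(\Omega).
\end{equation}
Every superset of~$X$ then supports~$s$ as well. By \eqref{Eq:Supp}, each
element of $\Pi(X)$ has a unique extension to an element of $\Pi(\Omega)$
supported by~$X$. In this way we identify $\Pi(X)$ with a subsemilattice
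of~$\Pi(\Omega)$. For an infinite cardinal~$\lambda$, we define the
\emph{condensate}
\[
\Gamma_\lambda(\Omega)=
\bigcup\set{\Pi(X)\mid X\subseteq\Omega,\ |X|<\lambda}.
\]
It is a directed union of products of the~$D_p$. So it is distributive if
all $D_p$ are, and it has a unit, lying in every $\Pi(X)$, if $\DD$ is
unital.

\begin{lemma}\label{L:Coord}
For every $f\in\Fn(\Omega)$, the map $s\mapsto s_f$ is a projection from
$\Gamma_\lambda(\Omega)$ onto~$D_{\partial f}$.
\end{lemma}

\begin{proof}
Any two elements of $\Gamma_\lambda(\Omega)$ lie in some $\Pi(X)$ with
$|X|<\lambda$ and $f\in\Fn(X)$. On $\Pi(X)$ the map is a coordinate map of
a direct product, hence a projection.
\end{proof}

\begin{theorem}\label{T:Transfer}
Let $\DD$ be a diagram of semilattices indexed by a semilattice~$P$, let
$\lambda$ be an infinite cardinal, and put
$\mu=\lambda+|\Sigma|+\sum_{p\in P}|D_p|$. If $\Gamma_\lambda(\Omega)$ is
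representable in~$\CC$ for some set $\Omega$ with
$|\Omega|\geq\beth_{(2^\mu)^+}$, then $\DD$ has a lifting in~$\CC$.
\end{theorem}

We prove this in Section~\ref{S:PfTransfer}. Next we define the diagram to
which it will be applied. Let $X$ be a finite subset of~$\omega_1$. An
\emph{ordinary point} of~$X$ is a map $c\colon X\to\set{0,1}$. A
\emph{twisted point} of~$X$ is a quadruple
$t=\langle\alpha,\beta,\gamma,c\rangle$, where $\alpha$, $\beta$, $\gamma$
are distinct elements of~$X$ and
$c\colon X\setminus\set{\alpha,\beta,\gamma}\to\set{0,1}$. We associate
with~$t$ the following system of conditions, which has no solution in
$\set{0,1}$:
\begin{equation}\label{Eq:System}
x_\alpha=x_\beta,\quad x_\alpha=x_\gamma,\quad x_\beta\neq x_\gamma,\quad
x_\xi=c(\xi)\ \text{ for }\xi\in X\setminus\set{\alpha,\beta,\gamma}.
\end{equation}
Let $T_X$ be the set of all points of~$X$, of both kinds. For
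$Y\subseteq X$ and $t\in T_X$, we define a nonempty set
$t[Y]\subseteq T_Y$ as follows.
\begin{itemize}
\item If $t$ is ordinary, then $t[Y]=\set{t\res Y}$.
\item If $t=\langle\alpha,\beta,\gamma,c\rangle$ and
$\set{\alpha,\beta,\gamma}\subseteq Y$, then
$t[Y]=\set{\langle\alpha,\beta,\gamma,c\res Y\rangle}$.
\item Otherwise, $t[Y]$ is the set of ordinary points of~$Y$ satisfying
those conditions of \eqref{Eq:System} whose variables are all indexed
in~$Y$. There are one or two such points.
\end{itemize}
Then $t[X]=\set{t}$, and $t[Z]=\bigcup_{s\in t[Y]}s[Z]$ whenever
$Z\subseteq Y\subseteq X$. Hence the semilattices $D_X=\Pow(T_X)$ and the
maps
\[
\sigma_Y^X(U)=\set{t\in T_X\mid t[Y]\cap U\neq\es}
\]
form a unital diagram indexed by $[\omega_1]^{<\omega}$. We denote it
by~$\Tri$. Its arrows are embeddings: if $s\in T_Y$ is extended by zeros to
$t\in T_X$, then $t[Y]=\set{s}$. Triangles of a similar kind underlie the
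counterexamples in~\cite{PTW,TuWe1}.

We can now state the main result.

\begin{theorem}\label{T:Main}
Let $\KK$ be an isomorphism-closed class of semilattices, all of them
representable by lattices. Suppose that $\KK$ contains $\Conc L$ for every
complemented lattice~$L$ in the variety generated by~$M_3$. Then $\KK$ is
intractable. In particular, the class of all semilattices representable by
lattices is intractable.
\end{theorem}

The theorem also applies to the semilattices representable by modular
lattices, by locally finite lattices, by relatively complemented lattices,
or in any lattice variety containing~$M_3$. Its proof, completed in
Section~\ref{S:PfMain}, begins with the following version of Wehrung's
erosion argument~\cite{CLP}.

\begin{lemma}\label{L:NoLift}
The diagram $\Tri$ has no lifting by lattices.
\end{lemma}

\begin{proof}
Suppose that lattices $A_X$ and isomorphisms
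$\varphi_X\colon\Conc A_X\to\Pow(T_X)$ give a lifting. As the arrows
of~$\Tri$ are embeddings, so are those of the lifting, and we treat them as
inclusions. For $t\in T_X$, let $\equiv_t$ be the congruence
\eqref{Eq:thetat} of~$A_X$. By naturality, for $Y\subseteq X$ and
$a,b\in A_Y$,
\begin{equation}\label{Eq:Local}
a\equiv_tb\quad\Longleftrightarrow\quad
a\equiv_sb\text{ for all }s\in t[Y].
\end{equation}
The set $T_\es$ has one element. Pick $x<y$ in~$A_\es$. By
\eqref{Eq:Local}, $x\not\equiv_ty$ for every point~$t$.

The set $T_{\set{\xi}}$ consists of two ordinary points, and the two
associated congruences join to the largest congruence of~$A_{\set{\xi}}$.
So this lattice contains a chain
$x=z_0^\xi\leq z_1^\xi\leq\dots\leq z_n^\xi=y$ such that, for every ordinary
point $c$ defined at~$\xi$,
\begin{equation}\label{Eq:Steps}
z_i^\xi\equiv_cz_{i+1}^\xi\quad\text{whenever }c(\xi)\equiv i\pmod2.
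\end{equation}
The same $n$ works for all $\xi$ in some infinite set
$J\subseteq\omega_1$.

\smallskip\noindent\emph{Claim. Let $X\subseteq J$ be finite and let
$k\colon X\to\set{0,\dots,n}$ satisfy $\sum_{\xi\in X}2^{-k(\xi)}=1$. Then
$\bigwedge_{\xi\in X}z_{k(\xi)}^\xi\equiv_cx$ for every ordinary point $c$
of~$X$.}

\smallskip
We argue by induction on~$|X|$. If $|X|=1$, then $k=0$ and the meet is~$x$.
Otherwise the largest value of~$k$ is positive, say $j+1$. It is attained
an even number of times, so at two distinct elements $\alpha$,~$\beta$. Put
$W=X\setminus\set{\alpha,\beta}$ and
\[
w=y\wedge\bigwedge_{\xi\in W}z_{k(\xi)}^\xi,\qquad
a=w\wedge z_{j+1}^\alpha,\qquad b=w\wedge z_{j+1}^\beta.
\]
We must prove that $a\wedge b\equiv_cx$. Let $e\in\set{0,1}$ be the parity
of~$j$. The induction hypothesis applies to $w\wedge z_j^\alpha$ and to
$w\wedge z_j^\beta$. Together with \eqref{Eq:Steps}, it shows that
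$a\equiv x$ at every ordinary point that is defined on $W\cup\set{\alpha}$
and takes the value~$e$ at~$\alpha$. The same holds for $b$ and~$\beta$. As
$a,b\geq x$, only the case $c(\alpha)=c(\beta)=1-e$ remains.

Pick $\gamma\in J\setminus X$, and consider the twisted point
$t=\langle\alpha,\beta,\gamma,c\res W\rangle$ of $X\cup\set{\gamma}$. Let
$i<n$. If $i$ has parity $1-e$, then
\[
a\wedge z_i^\gamma\equiv_ta\wedge z_{i+1}^\gamma.
\]
Indeed, both sides lie in $A_{W\cup\set{\alpha,\gamma}}$, so by
\eqref{Eq:Local} it suffices to check the two points of
$t[W\cup\set{\alpha,\gamma}]$. One takes the value $e$ at~$\alpha$, and
there both sides are congruent to~$x$. The other takes the value $1-e$
at~$\gamma$, and there \eqref{Eq:Steps} applies. If $i$ has parity~$e$,
then likewise
\[
b\wedge z_i^\gamma\equiv_tb\wedge z_{i+1}^\gamma,
\]
because one point of $t[W\cup\set{\beta,\gamma}]$ takes the value $e$
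at~$\beta$ and the other takes the value $e$ at~$\gamma$. In both cases
$a\wedge b\wedge z_i^\gamma\equiv_ta\wedge b\wedge z_{i+1}^\gamma$. Letting
$i$ run from $0$ to $n-1$, we get $x\equiv_ta\wedge b$. Since $c\in t[X]$,
the claim follows from \eqref{Eq:Local}.

\smallskip
Applying the claim with $|X|=2^n$ and $k$ constantly equal to~$n$, we
obtain $y\equiv_cx$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T:Transfer}}\label{S:PfTransfer}

Put $S=\Gamma_\lambda(\Omega)$, and let $\varphi\colon\Conc A\to S$ be an
isomorphism, with $A$ in~$\CC$. Let $E$ be the set of operators of~$A$,
empty if $\CC=\VV$. We form a structure~$M$ on the disjoint union of $A$,
$E$, $S$, and~$\Omega$. It has a predicate for each of these four sets,
and the following further components, with partial functions extended
arbitrarily:
\begin{itemize}
\item the operations of~$A$, the action of~$E$, and the operations $\vee$
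and $0$ of~$S$;
\item the map $\delta\colon A\times A\to S$ given by
$\delta(a,b)=\varphi\Theta(a,b)$;
\item maps $h_i\colon S\to\Omega$, for $i<\lambda$, such that
$\set{h_i(s)\mid i<\lambda}$ supports~$s$, for each $s\in S$;
\item for each finite tuple $\vec p=\langle p_1,\dots,p_n\rangle$ from~$P$
and each $d\in D_{p_1\vee\dots\vee p_n}$, a relation
$R_{\vec p,d}(s,\xi_1,\dots,\xi_n)$, which holds if the $\xi_l$ are
distinct elements of~$\Omega$ and $s_f=d$, where $f$ is the map
$\xi_l\mapsto p_l$;
\item Skolem functions, so that every substructure of $M$ is elementary.
\end{itemize}
The vocabulary has size at most~$\mu$. Let $I$ be a dense chain without
endpoints whose underlying set contains~$P$. The order of~$I$ need not be
related to that of~$P$. Let $\langle b_i\mid i\in I\rangle$ be given by
Lemma~\ref{L:Morley}.

For a finite subset $X$ of~$P$, let $H_X$ be the substructure generated by
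$\set{b_p\mid p\in X}$. Let $A_X$ be its algebra part, with the operators
that lie in~$H_X$, and let $S_X$ be its semilattice part. List $X$ as
$\vec p=\langle p_1,\dots,p_n\rangle$, increasingly in the order of~$I$. A
\emph{realization} of~$X$ is a tuple $\vec\xi$ of distinct elements
of~$\Omega$ with the same type as $\langle b_{p_1},\dots,b_{p_n}\rangle$.
Realizations exist. Each of them gives an isomorphism $\iota$ from $H_X$
onto the elementary substructure of~$M$ generated by~$\vec\xi$, with
$\iota(b_{p_l})=\xi_l$. In particular, $A_X$ belongs to~$\CC$.

It follows that for $s\in S_X$ there is a unique $d\in D_{\bigvee X}$ such
that $R_{\vec p,d}(s,b_{p_1},\dots,b_{p_n})$ holds. We denote it by
$\pi_X(s)$. This definition does not involve a realization, and for every
realization we have
\begin{equation}\label{Eq:piX}
\pi_X(s)=\iota(s)_f,\quad\text{where }f\text{ is the map }
\xi_l\mapsto p_l.
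\end{equation}

\begin{lemma}\label{L:Hull}
There is an isomorphism $\Conc A_X\to S_X$ sending each $\Theta(a,b)$ to
$\delta(a,b)$. Moreover, $\pi_X\colon S_X\to D_{\bigvee X}$ is a
projection.
\end{lemma}

\begin{proof}
Using a realization, identify $H_X$ with an elementary substructure
of~$M$. The inclusion of $A_X$ into~$A$, followed by~$\varphi$, gives a
homomorphism $\Conc A_X\to S_X$ that sends $\Theta(a,b)$ to $\delta(a,b)$.

Suppose that $\delta(c,d)\leq\bigvee_{l<m}\delta(a_l,a'_l)$, with all
arguments in~$A_X$. Then
$\langle c,d\rangle\in\bigvee_{l<m}\Theta(a_l,a'_l)$ in~$A$. This is
witnessed by an existential formula, so it also holds in~$A_X$. Hence our
homomorphism is an order-embedding. Every $s\in S_X$ is, for some~$m$, a
join of $m$ values of~$\delta$ in~$M$, and thus also in~$H_X$. Hence it is
onto.

By \eqref{Eq:piX}, $\pi_X$ is a homomorphism. By Lemma~\ref{L:Coord}, $M$
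satisfies $\exists s\,R_{\vec p,d}(s,\vec\xi\,)$ for each
$d\in D_{\bigvee X}$. It also satisfies
$\exists k\,(R_{\vec p,0}(k,\vec\xi\,)\text{ and }s\leq s'\vee k)$ whenever
$s,s'\in S_X$ and $\pi_X(s)\leq\pi_X(s')$. Both statements pass to~$H_X$.
\end{proof}

\begin{lemma}\label{L:Nat}
If $X\subseteq Y$ are finite subsets of~$P$, then
$\pi_Y(s)=\sigma_{\bigvee X}^{\bigvee Y}\pi_X(s)$ for all $s\in S_X$.
\end{lemma}

\begin{proof}
We first note that $b_p\notin H_X$ for $p\in Y\setminus X$. Otherwise
$b_p$ is the value of a term at the generators of~$H_X$. Pick $p'\neq p$
in~$I$ with the same position relative to~$X$. By indiscernibility,
$b_{p'}$ is the value of the same term at the same arguments. This is
impossible, because $b_p\neq b_{p'}$.

Take a realization of~$Y$, with $\iota$ and $f$ as in \eqref{Eq:piX}. The
entries corresponding to~$X$ form a realization of~$X$. Let $g$ be the
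restriction of~$f$ to these entries. The set
$W=\set{h_i(\iota(s))\mid i<\lambda}$ supports $\iota(s)$ and is contained
in $\iota(H_X)$. By the first paragraph, $f\res W=g\res W$. Applying
\eqref{Eq:Supp} to both $f$ and~$g$, we obtain
$\iota(s)_f=\sigma_{\partial g}^{\partial f}(\iota(s)_g)$, as required.
\end{proof}

Let $B_X$ be the quotient of $A_X$ by the congruence
$\set{\langle a,b\rangle\mid\pi_X\delta(a,b)=0}$. By Lemmas~\ref{L:Proj}
and~\ref{L:Hull}, there is an isomorphism
$\Conc B_X\to D_{\bigvee X}$ that sends the congruence generated by the
classes of $a$ and~$b$ to $\pi_X\delta(a,b)$. By Lemma~\ref{L:Nat}, the
inclusions $A_X\to A_Y$ induce morphisms $B_X\to B_Y$, and these
isomorphisms are natural. So the $B_X$ lift the diagram
$X\mapsto D_{\bigvee X}$, indexed by $[P]^{<\omega}$.

For $p\in P$, let $C_p$ be the directed colimit of the $B_X$ with
$\bigvee X\leq p$. The canonical morphisms $C_p\to C_q$, for $p\leq q$,
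form a $P$-indexed diagram in~$\CC$. The sets $X$ with $\bigvee X=p$ are
cofinal in the colimit defining~$C_p$. Since $\Conc$ preserves directed
colimits, we get isomorphisms $\Conc C_p\cong D_p$, natural in~$p$. This
proves Theorem~\ref{T:Transfer}.\qed

\section{Proof of Theorem~\ref{T:Main}}\label{S:PfMain}

By a \emph{chain union} of a diagram $\DD$ we mean a semilattice
$\bigcup_{i<\tau}\Pi(X_i)$, where $\tau$ is a nonzero ordinal and
$\langle X_i\mid i<\tau\rangle$ is an isotone family of sets.

\begin{proposition}\label{P:Intr}
Let $\DD$ be a unital diagram of distributive semilattices, indexed by a
semilattice, with no lifting in~$\CC$. Let $\KK$ be an isomorphism-closed
class of semilattices representable in~$\CC$. If $\KK$ contains all chain
unions of~$\DD$, then $\KK$ is intractable.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:Transfer}, for every infinite $\lambda$ there is a set
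$\Omega\supseteq\lambda$ such that $\Gamma_\lambda(\Omega)\notin\KK$. All
condensates of~$\DD$ are distributive and have a unit.

(1) Let $\lambda$ be regular, and put $S_0=\Gamma_\lambda(\lambda)$ and
$S_1=\Gamma_\lambda(\Omega)$. Then $S_0=\bigcup_{i<\lambda}\Pi(i)$ is a
chain union, so it belongs to~$\KK$.

Every bijection $X\to X'$, where $X\subseteq\lambda$ and
$X'\subseteq\Omega$ have size less than~$\lambda$, induces an isomorphism
$\Pi(X)\to\Pi(X')$. An extension of the bijection induces an extension of
the isomorphism. As $\lambda$ is regular, fewer than $\lambda$ elements of
$S_0$ or of~$S_1$ have a common support of size less than~$\lambda$, and
the bijection can be extended so as to cover that support. So these
isomorphisms form a back-and-forth system for tuples of length less
than~$\lambda$. By the usual induction on formulas~\cite{Dick}, they
preserve all formulas of $\LL_{\infty\lambda}$. The system contains the
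identity of $\Pi(X)$ for each $X\subseteq\lambda$ with $|X|<\lambda$. Hence
$S_0$ is an $\LL_{\infty\lambda}$-elementary subsemilattice of~$S_1$.

(2) Let a sentence $\chi$ define a projective class that contains all
distributive semilattices with unit outside~$\KK$. Choose an infinite
regular cardinal $\kappa>\sum_{p\in P}|D_p|$ such that
$\chi\in\LL_{\kappa\kappa}$ and all symbols of~$\chi$ have arity less
than~$\kappa$. Put $\lambda_i=\beth_i(\kappa)$ for $i<\kappa$, and let
$\lambda$ be their supremum. Then $\lambda$ is a strong limit cardinal of
cofinality~$\kappa$, and $\kappa<\lambda$.

Take $\Omega$ with $S=\Gamma_\lambda(\Omega)\notin\KK$. Then $S$ is the
$U$-part of a model~$N$ of~$\chi$. The operations of~$N$, together with
Skolem functions for the subformulas of~$\chi$, form a set of at most
$\kappa$ operations of arity less than~$\kappa$. Every subset of~$N$ closed
under them is a model of~$\chi$. The closure of a set of size~$\nu$ has
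size at most $2^{\nu+\kappa}$. Likewise $|\Pi(X)|\leq2^{|X|+\kappa}$.

For each $s\in S$, choose a support $W(s)$ of size less than~$\lambda$. We
define $N_i\subseteq N$ and $X_i\subseteq\Omega$ by induction on
$i<\kappa$. Let $N_i$ be the closure of
$\set{0}\cup\bigcup_{j<i}(N_j\cup\Pi(X_j))$, and put
\[
X_i=\bigcup\set{W(s)\mid s\in N_i\cap S,\ |W(s)|\leq\lambda_i}.
\]
Both families are isotone. By the choice of~$\lambda$, all these sets have
size less than~$\lambda$; in particular $\Pi(X_i)\subseteq S$. As $\kappa$
is regular, $N'=\bigcup_{i<\kappa}N_i$ is closed, so it is a model
of~$\chi$.

We have $\Pi(X_i)\subseteq N_{i+1}$. Conversely, every $s\in N'\cap S$
satisfies $W(s)\subseteq X_i$ for all large enough~$i$. So the $U$-part
of~$N'$ is $\bigcup_{i<\kappa}\Pi(X_i)$. This chain union belongs both to
the projective class and to~$\KK$.
\end{proof}

Now let $\DD=\Tri$, and let $\CC$ be the variety of all lattices. We have
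$\Pi(X)\cong\Pow(T(X))$, where
\[
T(X)=\set{\langle f,t\rangle\mid f\in\Fn(X),\ t\in T_{\partial f}}.
\]
Call $\langle f,t\rangle$ ordinary or twisted according as $t$ is. For
$Y\subseteq X$, formula \eqref{Eq:Supp} shows that the inclusion
$\Pi(Y)\to\Pi(X)$ sends a set $U\subseteq T(Y)$ to the set of all
$\langle f,t\rangle$ such that $U$ meets
\[
\set{\langle f\res Y,s\rangle\mid s\in t[\partial(f\res Y)]}.
\]
By the definition of~$\Tri$, every chain $\langle\Pi(X_i)\mid i<\tau\rangle$
is therefore narrow. By Proposition~\ref{P:Chain}, every chain union
of~$\Tri$ belongs to the class $\KK$ of Theorem~\ref{T:Main}. By
Lemma~\ref{L:NoLift}, Proposition~\ref{P:Intr} applies. This proves
Theorem~\ref{T:Main}.\qed

\section{Discussion}\label{S:Disc}

For other varieties no special diagram is needed, because any
counterexample provides one.

\begin{lemma}\label{L:Bool}
Every distributive semilattice $S$ is the colimit of a diagram of finite
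Boolean semilattices indexed by a lattice $[Q]^{<\omega}$. If $S$ has a
unit, the diagram can be taken unital.
\end{lemma}

\begin{proof}
By S.~Bulman-Fleming and K.~McDowell~\cite{BuMD}, see also~\cite{GoWe},
$S$ is the colimit of finite Boolean semilattices $D_q$ indexed by a
directed poset~$Q$. If $S$ has a unit, pick $q_0\in Q$ and $e\in D_{q_0}$
with image~$1$. Keep only the indices $q\geq q_0$, and replace $D_q$ by its
ideal generated by $\sigma_{q_0}^q(e)$. This gives a unital diagram with
the same colimit. Finally, construct by induction on the size of the
argument an isotone map $\nu\colon[Q]^{<\omega}\to Q$ with
$\nu(\set{q})\geq q$, and use the diagram $X\mapsto D_{\nu(X)}$.
\end{proof}

The first corollary is the converse to Pudl\'ak's approach.

\begin{corollary}\label{C:Pudlak}
For every variety~$\VV$, and for $\CC$ equal to $\VV$ or~$\VV^+$, the
following are equivalent.
\begin{enumerate}
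\item Every distributive semilattice is representable in~$\CC$.
\item Every diagram of distributive semilattices indexed by a semilattice
has a lifting in~$\CC$.
\item Every diagram of finite Boolean semilattices indexed by a lattice
$[Q]^{<\omega}$ has a lifting in~$\CC$.
\end{enumerate}
The same holds for semilattices with unit and unital diagrams.
\end{corollary}

\begin{proof}
Theorem~\ref{T:Transfer}, with $\lambda=\omega$, shows that (1)
implies~(2). Clearly (2) implies~(3). By Lemma~\ref{L:Bool} and passage to
the colimit, (3) implies~(1).
\end{proof}

\begin{corollary}\label{C:Dich}
Let $\VV$ be a nontrivial variety, and let $\KK$ be the class of all
semilattices isomorphic to $\Conc A$ for some expansion $A$ of a member
of~$\VV$. Then either $\KK$ contains every distributive semilattice with
unit, or $\KK$ is intractable.
\end{corollary}

\begin{proof}
Let $S\notin\KK$ be distributive with unit. Then $S$ is nontrivial. By
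Lemma~\ref{L:Bool}, it is the colimit of a unital diagram $\DD$ of finite
Boolean semilattices, which are necessarily nontrivial. This diagram has no
lifting in~$\VV^+$. Each $\Pi(X)$ is isomorphic to the powerset of a
nonempty set, so all chain unions of~$\DD$ belong to~$\KK$ by
Proposition~\ref{P:Chain}. Now apply Proposition~\ref{P:Intr}.
\end{proof}

R\r{u}\v{z}i\v{c}ka, T\r{u}ma, and Wehrung~\cite{RTW} found a distributive
semilattice with unit that is not representable by any group. So the same
proof, with groups in place of~$\VV^+$, gives the following.

\begin{corollary}
The class of semilattices of finitely generated normal subgroups of groups,
where generation is meant as a normal subgroup, is intractable.
\end{corollary}

Theorem~\ref{T:Transfer} also has positive uses. The next statement
contains an affirmative answer to Problem~2 of~\cite{Bowtie}. Results of
this kind are obtained in \cite[Chapter~4]{Larder} for finite posets, and
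for infinite posets under a large cardinal hypothesis.

\begin{corollary}
Every unital diagram of semilattices, indexed by an arbitrary poset, has a
lifting by groupoids.
\end{corollary}

\begin{proof}
Let $Q$ be the index poset, and let $P$ be the semilattice of its finitely
generated lower subsets. For $X\in P$, let $D_X$ be the colimit of the
restriction of the diagram to~$X$, computed among semilattices with unit
and unit-preserving maps. This gives a unital diagram indexed by~$P$ that
extends the given one. Its condensates have a unit. By
W.\,A. Lampe~\cite{Lamp}, every semilattice with unit is representable by a
groupoid, so Theorem~\ref{T:Transfer} applies.
\end{proof}

We end with three questions that our arguments do not settle. The
semilattices representable by distributive lattices are the generalized
Boolean ones, which form an elementary class. Theorem~\ref{T:Main} covers
the lattice varieties containing~$M_3$. This leaves the following case.

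\begin{problem}
Let $\VV$ be a lattice variety that contains $N_5$ but not~$M_3$. Is the
class of semilattices representable in~$\VV$ intractable?
\end{problem}

The proof of Lemma~\ref{L:NoLift} uses $2^n+1$ indices, where $n$ depends
on the lifting. So it exhibits no unliftable finite part of~$\Tri$.

\begin{problem}
Does every diagram of finite distributive semilattices, indexed by a finite
lattice, have a lifting by lattices?
\end{problem}

Finally, our results concern the semilattice $\Conc L$, as do those
of~\cite{Anti,Proj}. A first-order sentence about the whole lattice
$\Con L$ can quantify over arbitrary ideals of $\Conc L$, and such
sentences are not covered.

\begin{problem}
Is there a first-order sentence that singles out the congruence lattices of
lattices among all algebraic lattices?
\end{problem}

\end{document}
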